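\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,indentfirst}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Ok}{\mathbb{O}_k}
\newcommand{\Bk}{\mathbb{B}_k}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{\bf\Large $\boldsymbol{r}$-Neighbor Bootstrap Percolation on Odd Graphs}
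\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $r$-neighbor bootstrap percolation on a graph $G$, a vertex turns active as soon as $r$ of its neighbors are active. Let $m(G,r)$ be the size of a smallest set whose activation spreads to all of $G$. For the odd graph $\Ok$ and the bipartite odd graph $\Bk$, this number was found for $r=2$ by Mohammadian, Rezaie Zareie, and Tayfeh-Rezaie. We treat all thresholds. For every fixed $r$ and all large $k$, we prove that
$m(\Bk,r)=\big\lceil\frac1r\sum_{i=0}^{r-1}(r-i)\binom{k+1}{i}^2\big\rceil$.
Whenever $2\le r=o(k)$, we show that $m(\Bk,r)\sim\frac1r\binom{k+1}{r-1}^2$ and $m(\Ok,r)\sim\frac1{2r}\binom{k+1}{r-1}^2$. For all $r\le k+1$, we determine both parameters up to an absolute constant factor, and we solve the edge version of the problem on $\Bk$ exactly.
\end{abstract}

\section{Introduction}

Bootstrap percolation, which goes back to Chalupa, Leath, and Reich \cite{cha}, is a deterministic model for the spread of activity in a network. Let $G$ be a finite simple graph and let $r$ be a positive integer. In the $r$-\textsl{neighbor bootstrap percolation process}, some vertices of $G$ are active at the start, active vertices stay active, and in each round all vertices with at least $r$ active neighbors are activated. The initial set is \textsl{percolating} if every vertex is activated in the end, and $m(G,r)$ is the least size of a percolating set.

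In the $r$-\textsl{edge bootstrap percolation process}, it is the edges that are activated: an edge turns active once one of its endpoints meets at least $r$ active edges. We write $m_e(G,r)$ for the least size of a percolating set of edges. The two parameters are linked by the inequality
\begin{equation}\label{m-me}
m(G,r)\ge\frac{m_e(G,r)}{r};
\end{equation}
see \cite{ham,mor}. Morrison and Noel \cite{mor} used this link to prove that the $d$-dimensional hypercube $Q_d$ satisfies $m(Q_d,r)\sim d^{r-1}/r!$ for fixed $r$, and they found the exact value for $r=3$. Noel \cite{noel} recently found $m(Q_d,4)$ for infinitely many $d$. Hambardzumyan, Hatami, and Qian \cite{ham} developed a polynomial method for bounding $m_e(G,r)$ from below.

Let $k$ be a positive integer and let $M=\{1,\ldots,2k+1\}$. The \textsl{odd graph} $\Ok$ has the $k$-subsets of $M$ as vertices, with disjoint sets adjacent. Its bipartite double cover is the \textsl{bipartite odd graph} $\Bk$. In the \textsl{inclusion model} of $\Bk$, the vertices are the subsets of $M$ of sizes $k$ and $k+1$, and adjacency is proper inclusion. Both graphs are $(k+1)$-regular, so only thresholds $r\le k+1$ are of interest.

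Grippo, Pastine, Torres, Valencia-Pabon, and Vera \cite{hull} conjectured that $m(\Ok,2)$ has order $k^2$. Mohammadian, Rezaie Zareie, and Tayfeh-Rezaie \cite{mrt} proved this by showing that, for all $k$,
\begin{equation}\label{two}
m(\Bk,2)=\left\lceil\frac{k^2+2k+3}{2}\right\rceil
\quad\text{and}\quad
m(\Ok,2)=\left\lceil\frac{k^2+3k+2}{4}\right\rceil.
\end{equation}
We are not aware of any earlier determination of these parameters, even asymptotically, for a fixed threshold $r\ge3$. To state our results, put
\[
\beta(k,r)=\sum_{i=0}^{r-1}(r-i)\binom{k+1}{i}^2
\quad\text{and}\quad
\eta(k,r)=\min\left\{\frac{r^2}{k},\sqrt{\frac rk}\right\}.
\]
As $\beta(k,2)=k^2+2k+3$, the following theorem carries the first formula in \eqref{two} over to every threshold.

\begin{theorem}\label{exact}
For every positive integer $r$, there is an integer $k_0(r)$ such that, for all $k\ge k_0(r)$,
\[
m(\Bk,r)=\left\lceil\frac{\beta(k,r)}{r}\right\rceil.
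\]
\end{theorem}

\noindent For example, $m(\Bk,3)=\lceil(k+1)^2(k^2+8)/12\rceil+1$ for large $k$. Our second theorem covers both graphs and lets $r$ grow with $k$.

\begin{theorem}\label{uniform}
There is an absolute constant $C$ such that, whenever $2\le r\le k+1$,
\begin{align}
\frac{\beta(k,r)}{r}&\le m(\Bk,r)\le\big(1+C\eta(k,r)\big)\frac{\beta(k,r)}{r},\label{uniB}\\
\frac{\beta(k,r)+\binom{k-1}{r-1}}{2r}&\le m(\Ok,r)\le\big(1+C\eta(k,r)\big)\frac{\beta(k,r)}{2r}.\label{uniO}
\end{align}
\end{theorem}

\noindent Thus both parameters have order $\beta(k,r)/r$ throughout the range of $r$. If $2\le r=o(k)$, then
\[
m(\Bk,r)\sim\frac1r\binom{k+1}{r-1}^2\quad\text{and}\quad m(\Ok,r)\sim\frac1{2r}\binom{k+1}{r-1}^2,
\]
and for fixed $r\ge2$ we obtain
\[
m(\Ok,r)=\frac{k^{2r-2}}{2\,r!\,(r-1)!}+O\big(k^{2r-3}\big).
\]
Along the way, we prove that $m_e(\Bk,r)=\beta(k,r)$ for all $r\le k+1$.

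For $r=2$, the lower bound in \eqref{uniO} rounds up to the exact value in \eqref{two}. We do not know whether it is exact for fixed $r\ge3$ and large $k$, so the exact value of $m(\Ok,r)$ remains open. We also make no attempt to estimate $k_0(r)$.

Section \ref{pre} collects notation and tools. Section \ref{BOG} deals with $\Bk$ and contains the proofs of \eqref{uniB} and Theorem \ref{exact}. Section \ref{OG} deals with $\Ok$ and contains the proof of \eqref{uniO}.

\section{Preliminaries}\label{pre}

We write $[a]=\{1,\ldots,a\}$, with $[0]=\varnothing$. From now on, $1\le r\le k+1$, and we abbreviate
\[
\beta=\beta(k,r),\qquad\eta=\eta(k,r),\qquad h=2r-2.
\]
Note that $r/k\le2\eta$. The time at which a vertex is activated plays no role, so we treat a vertex as active once we know that it will become active.

Our constructions use a second description of $\Bk$, taken from \cite{mrt}. Let $Y=[k+1]$ and $X=M\setminus Y$. The map $S\mapsto S\triangle X$ turns the inclusion model into the \textsl{layered model}. Its vertices are the sets $S\subseteq M$ with $|S\cap Y|-|S\cap X|\in\{0,1\}$, and two of them are adjacent if they differ in one element. We use the layered model unless we say otherwise.

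Let $\cV_\ell$ be the set of vertices of size $\ell$ and let $d_\ell=\lceil\ell/2\rceil$. A vertex in $\cV_\ell$ has $d_\ell$ \textsl{lower neighbors} in $\cV_{\ell-1}$ and $k+1-d_\ell$ \textsl{upper neighbors} in $\cV_{\ell+1}$. The latter arise by adding an element of $Y$ if $\ell$ is even, and an element of $X$ if $\ell$ is odd. We denote the set of lower neighbors of $T$ by $\partial T$, and we put $\partial\cT=\bigcup_{T\in\cT}\partial T$ for a family $\cT$. For $1\le i\le k$, we have
\[
|\cV_{2i-1}|+|\cV_{2i}|=\left(\binom{k}{i-1}+\binom ki\right)\binom{k+1}{i}=\binom{k+1}{i}^2,
\]
and hence
\begin{equation}\label{betasum}
\beta=\sum_{\ell=0}^{h}(r-d_\ell)|\cV_\ell|.
\end{equation}
Since $d_\ell\ge r$ for $\ell>h$, induction on $|S|$ gives the next lemma.

\begin{lemma}\label{closure}
Let $S$ be a vertex of $\Bk$. If all vertices of size at most $h$ contained in $S$ are active, then $S$ becomes active.
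\end{lemma}

In both models, complementation in $M$ is an automorphism of $\Bk$, and identifying complementary vertices gives a covering map $\Bk\to\Ok$. This map is bijective on each neighborhood. Therefore, \textsl{a set percolates in $\Ok$ if and only if its preimage percolates in $\Bk$}.

For the lower bounds, we use the weighted form \cite[Theorem 2.2]{mrt} of the polynomial method of \cite{ham}. It is stated in \cite{mrt} in terms of the function on edges given by the common value in \eqref{compatible}. When all degrees are at least $r$, this function determines the polynomials, and the result reads as follows.

\begin{theorem}[\cite{ham,mrt}]\label{poly}
Let $G$ be a graph of minimum degree at least $r$ with a proper edge-coloring $\varepsilon:E(G)\to\mathbb{C}$, and let $\omega_{v,e}\in\mathbb{C}\setminus\{0\}$ for each edge $e$ and each endpoint $v$ of $e$. Then $m_e(G,r)$ is at least the dimension of the space of all families $\{P_v\}_{v\in V(G)}$ of complex polynomials of degree at most $r-1$ such that
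\begin{equation}\label{compatible}
\omega_{u,e}P_u(\varepsilon(e))=\omega_{v,e}P_v(\varepsilon(e))\quad\text{for every edge }e=uv.
\end{equation}
\end{theorem}

As in the case of hypercubes \cite{linear,noel}, the upper bounds involve covering designs. For $1\le q\le N$ and $1\le\lambda\le N-q+1$, let $c_\lambda(N,q)$ be the least number of distinct $q$-subsets of $[N]$ such that every $(q-1)$-subset lies in at least $\lambda$ of them. We need estimates that are uniform in all parameters, so we include a proof. It iterates the classical construction by sums in a cyclic group \cite{gra}. See Kuzyurin \cite{kuz} for earlier asymptotic results on these numbers, and Pikhurko \cite{pik} for a construction that likewise treats the uncovered sets recursively.

\begin{lemma}\label{cover}
Let $1\le q\le 3N/4$ and $1\le\lambda\le N-q+1$. Then, with absolute implied constants,
\[
c_1(N,q)\le\big(1+O(\eta(N,q))\big)\frac1q\binom{N}{q-1}
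\quad\text{and}\quad
c_\lambda(N,q)=O\left(\frac\lambda q\binom{N}{q-1}\right).
\]
\end{lemma}

\begin{proof}
We may assume that $N\ge16$. Let $Z_1,\ldots,Z_s$ be disjoint nonempty subsets of $[N]$. Give each $Z_i$ the structure of a cyclic group, and choose $g_i\in Z_i$ uniformly and independently. For $T\subseteq[N]$, let $\Sigma_i(T)$ be the sum of $T\cap Z_i$ in this group. Say that $T$ is \textsl{blocked at} $i$ if the element $g_i-\Sigma_i(T)$ of $Z_i$ belongs to $T$.

Select every $q$-set $K$ which, for some $i$, is blocked at $1,\ldots,i-1$ and satisfies $\Sigma_i(K)=g_i$. If $i$ is the first index at which a $(q-1)$-set $T$ is not blocked, then $T\cup\{g_i-\Sigma_i(T)\}$ is selected. For each $(q-1)$-set that is blocked at all indices, select one arbitrary $q$-set containing it. The result is a covering.

A set $T$ is blocked at $1,\ldots,i$ with probability $\prod_{j\le i}|T\cap Z_j|/|Z_j|$. This is also the probability that $T$ contains a random transversal of $Z_1,\ldots,Z_i$. Its average over all $T$ of size $q$, or of size $q-1$, is therefore at most $(q/N)^i$. Taking expectations and using $\binom Nq\le\frac Nq\binom{N}{q-1}$, we get
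\begin{equation}\label{coverbound}
c_1(N,q)\le\left(\sum_{i=1}^s\frac{N}{|Z_i|}\Big(\frac qN\Big)^{i-1}+q\Big(\frac qN\Big)^s\right)\frac1q\binom{N}{q-1}.
\end{equation}
For $s=1$ and $Z_1=[N]$, the first factor is $1+q^2/N$. Alternatively, let $\theta=\sqrt{q/N}\le\sqrt3/2$ and take $|Z_i|=\lfloor(1-\theta)\theta^{i-1}N\rfloor$, where $s$ is the last index for which this number is positive. Then $N/|Z_1|=1+O(\theta)$, the $i$th term of the sum is $O(\theta^{i-1})$, and $\theta^s=O(1/N)$. So the first factor in \eqref{coverbound} is $1+O(\theta)$. The two choices together prove the first estimate.

For the second, let $D=N-q+1\ge q/3$. If $\lambda>D/8$, take all $\frac Dq\binom{N}{q-1}$ sets of size $q$. Otherwise, take the union of the images of an optimal $1$-fold covering under $2\lambda$ independent random permutations of $[N]$. Given a $(q-1)$-set $T$, pick from each image a random member containing $T$. These picks are independent and uniform among the $D$ supersets of $T$ of size $q$. If fewer than $\lambda$ of them are distinct, then $\lambda+1$ of them repeat one of fewer than $\lambda$ earlier values. This has probability at most
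\[
\binom{2\lambda}{\lambda+1}\Big(\frac\lambda D\Big)^{\lambda+1}\le\Big(\frac{4\lambda}{D}\Big)^{\lambda}\frac\lambda D\le\frac1D\le\frac3q.
\]
Adding $\lambda$ supersets for each such $T$ gives a $\lambda$-fold covering of the required expected size.
\end{proof}

\section{Bipartite odd graphs}\label{BOG}

We first compute $m_e(\Bk,r)$, which gives the lower bound on $m(\Bk,r)$. We then prove \eqref{uniB} by means of coverings. The rest of the section is devoted to the finer construction needed for Theorem \ref{exact}.

For the lower bound, we work in the inclusion model. Put $n=k+1$, and let $f_S(t)=\prod_{a\in S}(t-a)$ for $S\subseteq M$. To a vertex $S$ and a number $x\in\mathbb{C}$, assign the pair of polynomials
\[
\gamma_S(x)=
\begin{cases}
\big((t-x)f_S(t),\,f_{M\setminus S}(t)\big)&\text{if }|S|=k,\\[1mm]
\big(f_S(t),\,(t-x)f_{M\setminus S}(t)\big)&\text{if }|S|=k+1.
\end{cases}
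\]
The lower bound for $m_e(\Ok,2)$ in \cite{mrt} comes from evaluating alternating bilinear forms on such pairs. We evaluate forms of higher degree, and count the resulting families by commutative algebra.

Let $p(t)=\sum_{i=0}^np_it^i$ and $q(t)=\sum_{i=0}^nq_it^i$ have indeterminate coefficients. Let $R_j$ be the space of complex polynomials that are homogeneous of degree $j$ in $p_0,\ldots,p_n$ and homogeneous of degree $j$ in $q_0,\ldots,q_n$. The graded ring $R=\bigoplus_jR_j$ is the coordinate ring of the Segre embedding of $\mathbb{P}^n\times\mathbb{P}^n$. It is Cohen--Macaulay \cite{hoc} of dimension $2n+1$, and it has the classical Hilbert series
\[
\sum_{j\ge0}\binom{n+j}{j}^2z^j=\frac{1}{(1-z)^{2n+1}}\sum_{i=0}^n\binom ni^2z^i.
\]
Let $I$ be the ideal generated by the $2n-1$ elements $p(c)q(c)\in R_1$ with $c\in M$, and let $\Lambda=R/I$. The standard facts on Cohen--Macaulay rings and multiplicities used below can be found in \cite[Chapters 2 and 4]{bru}.

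\begin{lemma}\label{segre}
The elements $p(c)q(c)$ with $c\in M$ form a regular sequence in $R$, and $\dim_{\mathbb{C}}\Lambda_{r-1}=\beta$. Moreover, a form $F\in R_{r-1}$ belongs to $I$ if and only if $F(\gamma_S(x))=0$ for all vertices $S$ and all $x\in\mathbb{C}$.
\end{lemma}

\begin{proof}
The closure of $\gamma_S(\mathbb{C})$ in $\mathbb{P}^n\times\mathbb{P}^n$ is a line $L_S$ of the Segre embedding. Exactly one of the two coordinates is constant on $L_S$. The position and the value of this coordinate determine $S$, so these $|V(\Bk)|=\binom{2n}{n}$ lines are distinct.

Every $L_S$ lies in the zero set of $I$. Conversely, let $p$ and $q$ be nonzero polynomials of degree at most $n$ whose product vanishes on $M$, and let $S=\{c\in M\mid p(c)=0\}$. Then $f_S$ divides $p$ and $f_{M\setminus S}$ divides $q$. This forces $|S|\in\{k,k+1\}$ and $(p,q)\in L_S$. So the zero set of $I$ is the union of the lines, and $\Lambda$ has Krull dimension $2$.

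Thus the $2n-1$ homogeneous generators of $I$ lower the dimension by $2n-1$. As $R$ is Cohen--Macaulay, they form a regular sequence. Hence $\Lambda$ is Cohen--Macaulay with Hilbert series
\[
\frac{1}{(1-z)^2}\sum_{i=0}^n\binom ni^2z^i.
\]
The coefficient of $z^{r-1}$ is $\beta$, and the multiplicity of $\Lambda$ is $\sum_i\binom ni^2=\binom{2n}{n}$.

The minimal primes of $\Lambda$ correspond to the $\binom{2n}{n}$ lines, each of which has degree one. By the associativity formula, the multiplicity of $\Lambda$ is the sum of the lengths of its localizations at these primes. So all these lengths equal one. Being Cohen--Macaulay, $\Lambda$ has no embedded primes, and it is therefore reduced. The last assertion now follows from the Nullstellensatz.
\end{proof}

\begin{theorem}\label{edgeB}
If $1\le r\le k+1$, then $m_e(\Bk,r)=\beta(k,r)$.
\end{theorem}

\begin{proof}
In the inclusion model, give the edge between $S$ and $S\cup\{c\}$ the color $c$. This coloring is proper. For $F\in R_{r-1}$, the polynomials $P_S(x)=F(\gamma_S(x))$ have degree at most $r-1$. If $|S|=k$ and $c\in M\setminus S$, then both $\gamma_S(c)$ and $\gamma_{S\cup\{c\}}(c)$ equal $(f_{S\cup\{c\}},f_{M\setminus S})$, so
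\begin{equation}\label{agree}
P_S(c)=P_{S\cup\{c\}}(c).
\end{equation}
By Lemma \ref{segre}, the families obtained in this way form a space isomorphic to $\Lambda_{r-1}$. Theorem \ref{poly}, with all weights equal to $1$, gives $m_e(\Bk,r)\ge\beta$.

For the reverse inequality, return to the layered model. For each $\ell\le h$ and each $S\in\cV_\ell$, activate $r-d_\ell$ edges from $S$ to its upper neighbors. By \eqref{betasum}, this uses $\beta$ edges. Induction on $\ell$ shows that all edges meeting $\cV_\ell$ become active, for every $\ell$.
\end{proof}

The next lemma shows that the layers below $\cV_h$ can be activated cheaply. We use it again in Section \ref{OG}.

\begin{lemma}\label{low}
If $2\le r\le3k/4$, then some set of $O(\beta/k)$ vertices of $\Bk$ activates all vertices of size less than $h$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Let $\ell<h$, and let $Z\in\{X,Y\}$ be the part from which elements are added in passing from $\cV_\ell$ to $\cV_{\ell+1}$. For each possible trace of a vertex on $M\setminus Z$, apply Lemma \ref{cover} on $Z$ with $q=d_{\ell+1}$ and $\lambda=r-d_\ell$. We obtain a subset of $\cV_{\ell+1}$ in which every vertex of $\cV_\ell$ has at least $r-d_\ell$ neighbors. Up to a constant factor, its size is at most
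\[
\frac{r-d_\ell}{d_{\ell+1}}|\cV_\ell|=\frac{r-d_\ell}{k+1-d_\ell}|\cV_{\ell+1}|\le\frac8k(r-d_{\ell+1})|\cV_{\ell+1}|.
\]
The union of these subsets activates $\cV_0,\ldots,\cV_{h-1}$ in turn, and it has size $O(\beta/k)$ by \eqref{betasum}.
\end{proof}

\begin{proof}[Proof of \eqref{uniB}]
The lower bound follows from \eqref{m-me} and Theorem \ref{edgeB}. If $r>3k/4$, then $\eta\ge3/4$ and, as $r\ge2$,
\begin{equation}\label{large}
\frac\beta r\ge\frac1r\sum_{i=0}^{k+1}(r-i)\binom{k+1}{i}^2=\Big(1-\frac{k+1}{2r}\Big)|V(\Bk)|\ge\frac{|V(\Bk)|}{7}.
\end{equation}
So we may activate all vertices. If $r\le3k/4$, take the set given by Lemma \ref{low}. Add all vertices $A\cup K$, where $A$ is an $(r-1)$-subset of $X$ and $K$ runs over an optimal covering of the $(r-1)$-subsets of $Y$ by $r$-subsets. Then $\cV_h$ becomes active, and the set percolates by Lemma \ref{closure}. By Lemma \ref{cover}, its size is at most $O(\beta/k)+(1+O(\eta))|\cV_h|/r\le(1+O(\eta))\beta/r$.
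\end{proof}

We turn to Theorem \ref{exact}. Coverings give some vertices more active neighbors than they need, and we can no longer afford this. We use packings instead, pass the unmet need of each layer to the next one, and remove what is left in $\cV_h$ by local exchanges.

For the rest of this section, $r\ge2$ is fixed and $k\to\infty$. Implied constants may depend on $r$, and all assertions are meant for large $k$. For $\cS\subseteq\cV_\ell$ with $1\le\ell\le h+1$, let $\Delta(\cS)$ be the largest number of members of $\cS$ that contain a given $(\ell-1)$-subset of $M$. We call $\cS$, which depends on $k$, \textsl{sparse} if $\Delta(\cS)=o(k)$. In that case, for $0\le i<\ell$, each $i$-subset of $M$ lies in at most $(2k+1)^{\ell-1-i}\Delta(\cS)=o(k^{\ell-i})$ members of $\cS$. A union of boundedly many sparse families is sparse. We begin with a greedy argument of a kind that is common in design theory; compare \cite{glo,kee}.

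\begin{lemma}\label{greedy}
Let $1\le\ell\le h$, let $\mu$ be a fixed positive integer, and let $\cS\subseteq\cV_\ell$ be sparse. Then there is a family $\cT\subseteq\cV_{\ell+1}$ such that
\begin{itemize}[noitemsep,topsep=2pt]
\item[{\rm(i)}] $\cT$ and $\partial\cT$ are sparse;
\item[{\rm(ii)}] each member of $\cT$ has exactly one neighbor in $\cS$;
\item[{\rm(iii)}] each member of $\cS$ has exactly $\mu$ neighbors in $\cT$, and each member of $\cV_\ell\setminus\cS$ has at most one.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $\cS\ne\varnothing$, and put $\Delta=\Delta(\cS)$ and $L=3\mu\ell^2\Delta=o(k)$. We choose pairs $(S,z)$ one at a time, $\mu$ for each $S\in\cS$, and put the upper neighbor $S\cup\{z\}$ of $S$ into $\cT$. For an $(\ell-2)$-set $J$ and an element $z$, the \textsl{load} of $(J,z)$ is the number of chosen pairs $(S,z)$ with $J\subseteq S$. There are no loads when $\ell=1$. We keep all loads at most $L$.

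Suppose that an $(\ell-1)$-set $I$ lies in $S\cup\{z\}$ for a chosen pair $(S,z)$. Then either $I\subseteq S$, or $z\in I$ and $I\setminus\{z\}\subseteq S$. So $I$ lies in at most $\mu\Delta+\ell L$ members of $\cT$. Thus $\Delta(\cT)$ and $\Delta(\partial\cT)$ are $O(L)$ at all times, which gives (i).

When a new pair is needed for $S$, there are $k+1-d_\ell$ candidates for $z$. Discard those already used with $S$, and those for which $(S\setminus\{a\})\cup\{z\}\in\cS\cup\partial\cT$ for some $a\in S$. This removes $O(L)$ candidates. Also discard $z$ if $(J,z)$ has load $L$ for some $J\subseteq S$. For fixed $J$, the loads sum to at most $\mu(2k+1)\Delta$, so this removes at most $\binom\ell2\mu(2k+1)\Delta/L\le k/2$ candidates. Some candidate remains, and we choose it. The first discarding rule ensures (ii) and (iii).
\end{proof}

\begin{lemma}\label{packing}
Let $1\le\ell\le h$, let $\lambda$ be a fixed positive integer, and let $\cW,\cP\subseteq\cV_\ell$ be disjoint sparse families. Define $g:\cV_\ell\to\mathbb{Z}$ to be $0$ on $\cW$, to be $\lambda+1$ on $\cP$, and to be $\lambda$ elsewhere. Then there is a sparse family $\cW'\subseteq\cV_{\ell+1}$ such that every $S\in\cV_\ell$ has at most $g(S)$ neighbors in $\cW'$, and the vertices with fewer than $g(S)$ such neighbors form a sparse family disjoint from $\cP$.
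\end{lemma}

\begin{proof}
Apply Lemma \ref{greedy} to $\cW\cup\cP$ with $\mu=\lambda+1$, and let $\cT$ consist of those resulting vertices that have a neighbor in $\cP$. The family $\cS=\cW\cup\partial\cT$ is sparse and contains $\cP$. Put $\Delta=\Delta(\cS)$.

Let $Z\in\{X,Y\}$ be the part from which elements are added in passing from $\cV_\ell$ to $\cV_{\ell+1}$, and let $N=|Z|$. Take a labeling $\pi:M\to\mathbb{Z}_N$ that is fixed and at most two-to-one on $M\setminus Z$, and is a uniformly random bijection on $Z$. For an $(\ell-2)$-set $J$ and $c\in\mathbb{Z}_N$, let $H_{J,c}$ be the graph on $M$ whose edges are the pairs $\{x,y\}$ that meet $Z$ and satisfy
\[
J\cup\{x,y\}\in\cS\quad\text{and}\quad\pi(x)+\pi(y)=c.
\]
At most $2k\Delta$ pairs satisfy the first condition. Let $t=22\Delta+\lceil\sqrt k\rceil=o(k)$. Exposing the labels one pair at a time, we see that the expected number of matchings of size $t$ in $H_{J,c}$ is at most
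\[
\frac{(2k\Delta)^t}{t!\,(N-2t)^t}\le\Big(\frac{4e\Delta}{t}\Big)^t\le2^{-\sqrt k}.
\]
There are only polynomially many pairs $(J,c)$, so we can fix $\pi$ for which no such matching exists. Every $H_{J,c}$ has maximum degree at most $3$, and hence at most $6t=o(k)$ edges.

Write $\pi(S)=\sum_{a\in S}\pi(a)$, and regard $[\lambda]$ as a subset of $\mathbb{Z}_N$. The family $\cC=\{T\in\cV_{\ell+1}\mid\pi(T)\in[\lambda]\}$ satisfies $\Delta(\cC)\le3\lambda$. Each $S\in\cV_\ell$ has at most $\lambda$ neighbors in $\cC$. It has exactly $\lambda$ unless $\pi(S)+\pi(a)\in[\lambda]$ for some $a\in S$, in which case we call $S$ \textsl{exceptional}. If an $(\ell-1)$-set $I$ is given and $I\cup\{x\}$ is exceptional, then $\pi(x)$ or $2\pi(x)$ takes one of $O(1)$ values. So the exceptional vertices form a sparse family.

Let $\cD$ consist of the members of $\cC$ with a neighbor in $\cS$. We claim that $\partial\cD$ is sparse. Fix an $(\ell-1)$-set $I$, and suppose that $I\cup\{x\}\in\partial\cD$. Then $I\cup\{x,y\}\in\cD$ for some $y\in Z$, and each value of $y$ leaves at most $3\lambda$ possibilities for $x$. Now either $I\cup\{x\}\in\cS$, or $I\cup\{y\}\in\cS$, or $\{x,y\}$ is an edge of $H_{I\setminus\{a\},c}$ for some $a\in I$ and some $c$ with $c+\pi(I)\in[\lambda]$. Each case accounts for $o(k)$ values of $x$, which proves the claim.

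Set $\cW'=\cT\cup(\cC\setminus\cD)$. A vertex of $\cS$ has no neighbor in $\cC\setminus\cD$. Its number of neighbors in $\cT$ is $0$ if it lies in $\cW$, is $\lambda+1$ if it lies in $\cP$, and is $1$ otherwise. A vertex of $\cV_\ell\setminus\cS$ has no neighbor in $\cT$. It has at most $\lambda$ neighbors in $\cC\setminus\cD$, and exactly $\lambda$ unless it is exceptional or lies in $\partial\cD$. So $\cW'$ is as required.
\end{proof}

We now apply these two lemmas layer by layer.

\begin{lemma}\label{almost}
There are a set $\cW\subseteq V(\Bk)$ and sparse families $\cL\subseteq\cE\subseteq\cV_h$ with the following properties, where $\cW_{h+1}=\cW\cap\cV_{h+1}$.
\begin{itemize}[noitemsep,topsep=2pt]
\item[{\rm(i)}] $r|\cW|+|\cL|=\beta$.
\item[{\rm(ii)}] Each vertex of $\cV_h$ has at most two neighbors in $\cW_{h+1}$, and each vertex of $\cV_h\setminus\cE$ has exactly one.
\item[{\rm(iii)}] If $\cR\subseteq\cW_{h+1}$ and $\partial\cR\cap\cE=\varnothing$, then $\cW\setminus\cR$ activates all vertices of size at most $h$ outside $\cL\cup\partial\cR$.
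\end{itemize}
\end{lemma}

\begin{proof}
Let $\cW_0=\cP_0=\cL_0=\cP_1=\varnothing$, and let $\cW_1$ consist of $r$ vertices of $\cV_1$. Suppose that $1\le\ell\le h$ and that disjoint sparse families $\cW_\ell,\cP_\ell\subseteq\cV_\ell$ have been defined. Apply Lemma \ref{packing} to them with $\lambda=r-d_\ell$, and call the resulting family $\cW_{\ell+1}$. For $S\in\cV_\ell$, let $\delta(S)$ be $g(S)$ minus the number of neighbors of $S$ in $\cW_{\ell+1}$. The family $\cL_\ell=\{S\in\cV_\ell\mid\delta(S)>0\}$ is sparse and disjoint from $\cW_\ell\cup\cP_\ell$.

If $\ell<h$, apply Lemma \ref{greedy} to $\cL_\ell$ with $\mu=r-d_\ell$. Each $S\in\cL_\ell$ has $\mu-\delta(S)$ neighbors in $\cW_{\ell+1}$. So, among the $\mu$ neighbors of $S$ supplied by the lemma, we can keep $\delta(S)$ that lie outside $\cW_{\ell+1}$. Let $\cP_{\ell+1}$ be the family of all vertices kept. It is sparse and disjoint from $\cW_{\ell+1}$, so the construction can continue. At the end, put
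\[
\cW=\cW_1\cup\cdots\cup\cW_{h+1},\qquad\cL=\cL_h,\qquad\cE=\cL_h\cup\cW_h\cup\cP_h.
\]
Since $r-d_h=1$, property (ii) holds and $\delta=1$ on $\cL$.

Let $a_\ell=|\cP_\ell|$ for $\ell\le h$, and let $a_{h+1}=|\cL|$. Then $a_{\ell+1}=\sum_{S\in\cL_\ell}\delta(S)$ for $0\le\ell\le h$. Counting the edges between $\cV_\ell$ and $\cW_{\ell+1}$ gives
\[
d_{\ell+1}|\cW_{\ell+1}|+a_{\ell+1}=(r-d_\ell)\big(|\cV_\ell|-|\cW_\ell|\big)+a_\ell\qquad(0\le\ell\le h).
\]
Summing over $\ell$, and using $d_{h+1}=r$ and \eqref{betasum}, we obtain (i).

For (iii), we show by induction on $\ell\le h$ that $\cW\setminus\cR$ activates all vertices of size less than $\ell$ and all of $\cV_\ell\setminus(\cL_\ell\cup\partial\cR)$. For $\ell=0$, this holds by the choice of $\cW_1$. Assume it for some $\ell<h$, and recall that $\partial\cR\subseteq\cV_h$. A member of $\cP_{\ell+1}$ has only one neighbor in $\cL_\ell$, and so has $d_{\ell+1}-1$ active lower neighbors. It also has $r-d_{\ell+1}+1$ upper neighbors in $\cW$, none of which is in $\cR$ because $\cP_h\subseteq\cE$. Hence $\cP_{\ell+1}$ becomes active. Next, each member of $\cL_\ell$ has $d_\ell$ active lower neighbors and $r-d_\ell$ neighbors in $\cW_{\ell+1}\cup\cP_{\ell+1}$. So all of $\cV_\ell$ becomes active. Finally, a vertex of $\cV_{\ell+1}\setminus(\cL_{\ell+1}\cup\partial\cR)$ either lies in $\cW_{\ell+1}$ or has at least $r-d_{\ell+1}$ upper neighbors in $\cW\setminus\cR$. It therefore becomes active too.
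\end{proof}

It remains to activate $\cL$ at the cost of one further vertex for every $r$ of its members. This would be easy if $\cL$ split into sets of the form $\partial K$. The following exchange lemma lets us trade a member $U$ of $\cL$ for a vertex in a more convenient position: after replacing $T\in\cW_{h+1}$ by $U\cup T$, we need to activate only one member of $\partial T$, of our choice, in place of $U$.

\begin{lemma}\label{exchange}
Let $U\in\cV_h$ and $T\in\cV_{h+1}$ be disjoint, so that $U\cup T$ is a vertex. Suppose that the following vertices are active:
\begin{itemize}[noitemsep,topsep=2pt]
\item[{\rm(i)}] all vertices of size less than $h$;
\item[{\rm(ii)}] all members of $\cV_h\setminus(\{U\}\cup\partial T)$ that are contained in $U\cup T$;
\item[{\rm(iii)}] the vertex $U\cup T$ and one member of $\partial T$.
\end{itemize}
Then $U$ and all members of $\partial T$ become active.
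\end{lemma}

\begin{proof}
We first prove a claim. Let $Q\in\cV_h$, and let $S\supseteq Q$ be a vertex with an active upper neighbor. If all members of $\cV_h\setminus\{Q\}$ contained in $S$ are active, then $Q$ becomes active.

Indeed, $Q$ has $r-1$ elements in each of $X$ and $Y$, so exactly $r-1$ lower neighbors of $S$ do not contain $Q$. These become active by (i) and Lemma \ref{closure}, and hence so does $S$. If $S\ne Q$, then $S$ has at least $r$ lower neighbors, so one of them contains $Q$. The claim follows by induction on $|S|$.

For each $Q\in\partial T$, the set $U\cup Q$ is a lower neighbor of $U\cup T$ and contains no other member of $\partial T$. Let $Q_0\in\partial T$ be active. The claim, applied to $U\subseteq U\cup Q_0$, shows that $U$ becomes active. Applied next to $Q\subseteq U\cup Q$, it shows that each $Q\in\partial T$ becomes active.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
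The case $r=1$ holds because $\Bk$ is connected, so let $r\ge2$. By \eqref{m-me} and Theorem \ref{edgeB}, it suffices to construct a percolating set of size at most $\lceil\beta/r\rceil$. Take $\cW$, $\cL$, and $\cE$ from Lemma \ref{almost}, and split $\cL$ into $\lceil|\cL|/r\rceil$ groups of size at most $r$. We process the groups in turn, building a family $\cR\subseteq\cW_{h+1}$ that is empty at first.

Since $|\cL|=o(k^h)$, we can choose a positive $\tau=o(k)$ with $|\cL|/\tau=o(k^{h-1})$. Call an $(h-1)$-subset of $M$ \textsl{heavy} if it lies in at least $\tau$ members of the current family $\partial\cR$. Let $U_1,\ldots,U_s$ be the next group, and let $\cZ=\cE\cup\partial\cR$ for the current $\cR$. We shall find $K\in\cV_{h+1}$ and distinct $T_1,\ldots,T_s\in\cW_{h+1}$ such that, for every $i$,
\begin{itemize}[noitemsep,topsep=2pt]
\item[(a)] $T_i$ and $K$ have a common lower neighbor $Q_i$;
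\item[(b)] $T_i$ is disjoint from $U_1\cup\cdots\cup U_s$;
\item[(c)] $U_i$ is the only member of $\cZ$ contained in $U_i\cup T_i$;
\item[(d)] no member of $\partial T_i$ contains a heavy set.
\end{itemize}
We then add $T_1,\ldots,T_s$ to $\cR$. By (b) and (c), each $\partial T_i$ is disjoint from $\cZ$. So the vertices $T_i$ are new members of $\cR$, and $\partial\cR$ stays disjoint from $\cE$.

To see that the choice is possible, note that (d) keeps $\Delta(\partial\cR)\le\tau+r^2$. So $\cZ$ is sparse, uniformly over all steps. Also, there are never more than $hr|\cL|/\tau=o(k^{h-1})$ heavy sets. Call $Q\in\cV_h$ \textsl{bad} if it meets some $U_i$, or contains a heavy set, or if $U_i\cup Q$ contains a member of $\cZ\setminus\{U_i\}$ for some $i$. In particular, all members of $\cZ$ are bad. The first two conditions hold for $o(k^h)$ vertices $Q$. In the third, the member of $\cZ$ is a disjoint union $I\cup J$ with $I\subsetneq U_i$ and $J\subseteq Q$. For each of the $O(1)$ choices of $i$ and $I$, sparseness leaves $o(k^{h-|I|})$ choices for $J$, and then $O(k^{|I|})$ choices for $Q$. So there are $o(k^h)$ bad vertices.

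Let $\cN$ consist of the bad vertices together with $\partial T$ for every $T\in\cW_{h+1}$ that has a bad lower neighbor. By Lemma \ref{almost}(ii), we have $|\cN|=o(k^h)$ and $|\cW_{h+1}|=O(k^h)$. As $|\cV_{h+1}|=\Theta(k^{h+1})$, some $K\in\cV_{h+1}\setminus\cW_{h+1}$ has no neighbor in $\cN$. Let $Q_1,\ldots,Q_s$ be distinct lower neighbors of $K$. Each $Q_i$ lies outside $\cE$, and so has a unique neighbor $T_i\in\cW_{h+1}$. These neighbors are distinct, since $Q_i\cup Q_j=K\notin\cW_{h+1}$ for $i\ne j$. As $Q_i\notin\cN$, no member of $\partial T_i$ is bad. This gives (d). It gives (b) because $T_i$ is the union of its lower neighbors. It also gives (c): a member of $\cV_h$ contained in $U_i\cup T_i$ misses one of the $r$ elements of $T_i\cap Y$, and hence lies in $U_i\cup Q$ for some $Q\in\partial T_i$.

When all groups have been processed, form $\cW^*$ from $\cW\setminus\cR$ by adding, for each group, the vertices $K$ and $U_1\cup T_1,\ldots,U_s\cup T_s$. By Lemma \ref{almost}(i),
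\[
|\cW^*|\le|\cW|+\left\lceil\frac{|\cL|}{r}\right\rceil=\left\lceil\frac\beta r\right\rceil.
\]
By Lemma \ref{almost}(iii), the set $\cW^*$ activates all vertices of size at most $h$ outside $\cL\cup\partial\cR$. We now go through the groups in \textsl{reverse} order, and show for each that the vertices $U_i$ and the members of the sets $\partial T_i$ become active.

The vertex $Q_i$ is activated by $K$ and its $r-1$ lower neighbors. So only condition (ii) of Lemma \ref{exchange} needs to be checked. Let $Q\in\cV_h\setminus(\{U_i\}\cup\partial T_i)$ be contained in $U_i\cup T_i$. By (c), it is neither a member of $\cL$ nor a lower neighbor of a vertex put into $\cR$ for an earlier group. It is not in $\partial T_j$ for any $T_j$ of the present group, since (b) would then force $Q\subseteq T_i$. Hence $Q$ either lies outside $\cL\cup\partial\cR$ or has been dealt with in a later group. In both cases $Q$ is active, and Lemma \ref{exchange} applies.

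Thus all vertices of size at most $h$ become active, and $\cW^*$ percolates by Lemma \ref{closure}.
\end{proof}

\section{Odd graphs}\label{OG}

In this section, $r$ may again depend on $k$, and all implied constants are absolute. We obtain the lower bound in \eqref{uniO} by splitting the space $\Lambda_{r-1}$ into two eigenspaces. We then construct a percolating set that proves the upper bound.

\begin{theorem}\label{edgeO}
If $1\le r\le k+1$, then
\[
m_e(\Ok,r)\ge\frac12\left(\beta(k,r)+\binom{k-1}{r-1}\right).
\]
\end{theorem}

\begin{proof}
We use the inclusion model and the notation of Lemma \ref{segre}. Let $\sigma$ be the involution of $R$ that exchanges $p_i$ and $q_i$ for all $i$. It permutes the monomials of $R_j$ and fixes $\binom{n+j}{j}$ of them, so
\[
\sum_{j\ge0}\operatorname{tr}(\sigma|_{R_j})z^j=(1-z)^{-n-1}.
\]
Multiplication by a $\sigma$-invariant nonzerodivisor of degree one is injective and commutes with $\sigma$. Passing to the quotient by such an element therefore multiplies the series of traces by $1-z$. The $2n-1$ generators of $I$ are invariant and form a regular sequence, so the series of traces on $\Lambda$ is $(1-z)^{n-2}=(1-z)^{k-1}$. Hence the eigenspace of $\sigma$ on $\Lambda_{r-1}$ for the eigenvalue $(-1)^{r-1}$ has dimension $\frac12\big(\beta+\binom{k-1}{r-1}\big)$.

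Let $F$ represent an element of this eigenspace, and let $P_S(x)=F(\gamma_S(x))$. Exchanging the two entries of $\gamma_S(x)$ gives $\gamma_{M\setminus S}(x)$, so $P_{M\setminus S}=(-1)^{r-1}P_S$. By Lemma \ref{segre}, the polynomials $P_S$ with $|S|=k$ thus determine $F$ modulo $I$. Color each edge $ST$ of $\Ok$ by the element $c$ of $M\setminus(S\cup T)$. This coloring is proper, and \eqref{agree} gives
\[
P_S(c)=P_{M\setminus T}(c)=(-1)^{r-1}P_T(c).
\]
Now apply Theorem \ref{poly}, with weights $1$ and $(-1)^{r-1}$ at the two ends of each edge.
\end{proof}

For the upper bound, we work in the layered model of $\Bk$ with an initial set that is closed under complementation. Each vertex that becomes active then brings its complement with it. The next lemma shows how to exploit this, and it is the source of the factor $1/2$ in \eqref{uniO}. For $r\ge2$, let
\[
\cU=\big\{[a]\cup Z\ \big|\ 0\le a\le k+1,\ Z\subseteq Y,\ |Z|\le r-2\big\}.
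\]

\begin{lemma}\label{window}
Let $\cG$ be a family of subsets of $Y$ such that
\begin{itemize}[noitemsep,topsep=2pt]
\item[{\rm(i)}] $\cU\subseteq\cG$;
\item[{\rm(ii)}] if $B\in\cG$, then $Y\setminus B\in\cG$;
\item[{\rm(iii)}] if $B\subseteq Y$ and $B\setminus\{b\}\in\cG$ for at least $r$ elements $b\in B$, then $B\in\cG$.
\end{itemize}
Then $\cG$ contains every subset of $Y$.
\end{lemma}

\begin{proof}
We show, for $j=k+1,k,\ldots,0$ in turn, that
\begin{equation}\label{hyp}
[a]\cup Z\in\cG\quad\text{whenever }0\le a\le j\text{ and }Z\subseteq Y\setminus[j].
\end{equation}
The case $j=k+1$ follows from (i), and the case $j=0$ is the lemma. Assume \eqref{hyp} for some $j\ge1$. To pass to $j-1$, we must show that $B=[a]\cup\{j\}\cup Z$ lies in $\cG$ whenever $0\le a<j$ and $Z\subseteq Y\setminus[j]$. We use induction on $|B|$.

If $a=0$, then $Y\setminus B$ is the union of $[j-1]$ and a subset of $Y\setminus[j]$, so $B\in\cG$ by \eqref{hyp} and (ii). If $|Z|\le r-3$, then $B\in\cU$. In the remaining case, $a\ge1$ and $|Z|\ge r-2$. Deleting $j$ from $B$ gives a member of $\cG$ by \eqref{hyp}. Deleting $a$ or an element of $Z$ gives a member of $\cG$ by the induction on $|B|$. These are $|Z|+2\ge r$ deletions, so $B\in\cG$ by (iii).
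\end{proof}

\begin{theorem}\label{upperO}
If $2\le r\le k+1$, then $m(\Ok,r)\le(1+O(\eta))\beta/(2r)$.
\end{theorem}

\begin{proof}
By \eqref{large}, we may assume that $r\le3k/4$. We select at most $(1+O(\eta))\beta/(2r)$ vertices of $\Bk$, and show that they percolate together with their complements. Their images then percolate in $\Ok$. Note that the set of active vertices is closed under complementation in every round.

For $B\subseteq Y$, let the \textsl{fiber} $\cF(B)$ be the set of vertices $A\cup B$ with $A\subseteq X$. Call such a vertex \textsl{odd} if $|A|=|B|-1$, and \textsl{even} if $|A|=|B|$. An odd vertex of $\cF(B)$ has one neighbor in $\cF(B\setminus\{b\})$ for each $b\in B$. An even vertex of $\cF(B)$ has $|B|$ odd neighbors in $\cF(B)$.

Let $\cG$ be the family of all $B$ for which the whole of $\cF(B)$ becomes active. Complementation maps $\cF(B)$ onto $\cF(Y\setminus B)$, so condition (ii) of Lemma \ref{window} holds. If $r$ of the fibers $\cF(B\setminus\{b\})$ are active, then the odd vertices of $\cF(B)$ become active. The even ones follow because $|B|\ge r$. So condition (iii) holds too, and it is enough to select the vertices in such a way that $\cU\subseteq\cG$.

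First select the $O(\beta/k)$ vertices given by Lemma \ref{low}. They activate all vertices of size less than $h$, and in particular all fibers $\cF(B)$ with $|B|\le r-2$. Next select all vertices $A\cup\{1\}\cup K$, where $A$ is an $(r-1)$-subset of $X$ and $K$ runs over an optimal covering of the $(r-2)$-subsets of $Y\setminus\{1\}$ by $(r-1)$-subsets. By Lemma \ref{cover}, their number is
\[
\binom{k}{r-1}c_1(k,r-1)=O\left(\frac1k\binom{k}{r-1}^2\right)=O\Big(\frac\beta k\Big).
\]
Every vertex of $\cV_h$ containing the element $1$ now becomes active. Each member of $\cU$ of size $r-1$ contains $1$, and therefore lies in $\cG$.

We treat the remaining sets $B\in\cU$ in order of increasing size $s=|B|\ge r$. A set of size $s$ belongs to $\cU$ exactly when it contains $[s-r+2]$. Deleting any one of its $r-1$ largest elements gives a smaller member of $\cU$. So each odd vertex of $\cF(B)$ already has $r-1$ active neighbors outside $\cF(B)$, and needs only one more.

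\medskip
\noindent\textbf{Case 1.} $s\ge k+2-r$.

The even vertices of $\cF(B)$ have complements of size $2k+1-2s<h$, so they are active. An odd vertex of $\cF(B)$ either is adjacent to one of them or equals $M$, the complement of $\varnothing$. So $B\in\cG$, and nothing more needs to be selected.

\medskip
\noindent\textbf{Case 2.} $s\le k+1-r$.

Fix $P\subseteq X$ of size $s-r$, and let $N=|X\setminus P|=k-s+r$. Select the $c_1(N,r)$ even vertices $P\cup K\cup B$, where $K$ runs over an optimal covering of the $(r-1)$-subsets of $X\setminus P$ by $r$-subsets. We show that each $A\cup B\in\cF(B)$ becomes active, by induction on $i=|P\setminus A|$. An odd vertex with $i=0$ has a selected neighbor in $\cF(B)$. An odd vertex with $i\ge1$ has an even neighbor with parameter $i-1$, obtained by adding an element of $P\setminus A$. So the odd vertices with parameter $i$ become active. An even vertex with parameter $i$ is adjacent to $|A\setminus P|=r+i$ of them, and becomes active as well. Hence $B\in\cG$.

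\medskip
It remains to count the vertices selected in Case 2. There we have $2r-1\le N\le k$, and so $r\le3N/4$. Put $b_N=\binom{N}{r-1}$. The number of members of $\cU$ of size $s=k+r-N$ is
\[
\binom{N-1}{r-2}\le\binom{N}{r-2}=b_{N+1}-b_N.
\]
Both $b_N/N$ and $N\eta(N,r)$ are nondecreasing in $N$, so $b_N\eta(N,r)\le b_k\eta$. By Lemma \ref{cover}, the number of vertices selected in Case 2 is at most
\[
\frac1r\sum_{N=2r-1}^{k}(b_{N+1}-b_N)\big(b_N+O(\eta b_k)\big)\le\big(1+O(\eta)\big)\frac{b_{k+1}^2}{2r},
\]
where we used $2(b_{N+1}-b_N)b_N\le b_{N+1}^2-b_N^2$. Since $b_{k+1}^2\le\beta$ and $\beta/k=O(\eta\beta/r)$, the total number of selected vertices is as claimed.
\end{proof}

Theorems \ref{edgeO} and \ref{upperO}, together with \eqref{m-me}, give \eqref{uniO}. This finishes the proof of Theorem \ref{uniform}.

\end{document}
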